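# Spin collectives as higher-level active inference agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a group of active inference agents can itself be such an agent is a central question for multiscale theories of inference. Heins et al. showed that a network of binary agents samples from a Boltzmann machine. Their result needs symmetric precisions, sequential updates and one particular individual model, and the higher level it produces is passive. We show that none of the three assumptions is needed in large, diffusely coupled networks with feedback gain below a threshold. For $N$ agents with $d$ neighbours each, the collective samples the posterior of an explicit Boltzmann machine up to a Kullback–Leibler error $O(N/d^2)$, and this rate is optimal. We then construct, for a class of weakly coupled, partially observed worlds, a collective that is an active inference agent at the higher level. In closed loop, it holds a sample from the Bayesian filtering posterior and reproduces the expected free energy policy, with an error of the same order per round.

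## 1 Introduction

A recurring proposal in the study of collective behaviour is that Bayesian agents combine into larger Bayesian agents [1]. Heins, Klein, Demekas, Aguilera and Buckley [2] examined it analytically. Their agents infer a binary hidden state from their neighbours and emit a sample of that belief. Together they perform Glauber dynamics, and clamping some of them yields inference in a Boltzmann machine. That work left two problems open. First, the equivalence was obtained only for symmetric precisions, sequential updates and a logistic response. Second, the higher level estimates states but does not act.

Later studies have fitted group-level models to simulated collectives [3], measured signatures of joint agency in flocks [4], and tested a school-level generative model by simulation [5]. Structural accounts of nested agents appear in [6, 7]. We know of no proof that a collective of spin agents reproduces, with controlled error, both the beliefs and the actions of an exact higher-level agent.

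In this paper we address both problems. Theorem 1 identifies the Boltzmann machine sampled by a collective with asymmetric precisions, heterogeneous individual models, and sequential, synchronous or delayed updates. Its evidence may be an entire observed history. Theorem 3 uses this to build a collective that perceives and acts in a changing world. The exact agent maintains a distribution over $2^n$ states, whereas the collective carries $2n$ bits from one round to the next.

Several ingredients have precedents. Linear equations for the covariances of binary networks appear in [8, 9], and couplings are read from inverse covariances in mean-field Boltzmann learning [10]. Bodineau and Dagallier [11] proved an entropy approximation by pairwise measures for the exclusion process. Lin, Smith and Zhao [12] bound the error of a perturbed Gibbs sampler by the summed mismatch of its update rules. For one-way links that mismatch is of order $N/d$, which does not vanish even at full connectivity. Propagating a posterior sample with a filter gain comes from ensemble Kalman and neural particle filters [13, 14]. Here a single binary sample must also remain valid after it has been used to act.

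The paper proceeds from the lower level to the higher one. We first specify the agents and their network, then establish the equivalence to Boltzmann machine inference, and then construct the higher-level agent. We close with the limits of both results. Longer derivations are in the appendices.

## 2 Generative models for single agents

### 2.1 States and observations

There are $N$ free agents with spins $\sigma_i(t)=\pm1$. A possibly empty set $V$ of visible agents is clamped to a random data vector $v$, drawn once. In each round $t$ the free agents act in the order $1,\dots,N$. Agent $i$ summarizes its observations by a vector of any finite dimension,

$$h_i(t)=\sum_{\ell\ge0}\sum_{j=1}^N g^\ell_{ij}\,\sigma_j(t-\ell)+\sum_{j\in V}g_{ij}v_j,\qquad g^0_{ij}=0\ \text{ for }j\ge i .$$

We abbreviate this to $h=G\sigma+G_Vv$. Synchronous updating uses only $g^1$. Sequential updating uses $g^0_{ij}$ for $j<i$ and $g^1_{ij}$ for $j>i$. Larger $\ell$ represent delays. No symmetry is assumed.

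### 2.2 Active inference of spin states

Inference followed by action selection determines a response function $\psi_i$. The agent draws $\sigma_i(t)$ with mean

$$f_i(t)=\tanh\psi_i(h_i(t)).$$

The probability-matching agent of [2] has $\psi_i(h)=\zeta_i+h$, where $\zeta_i$ is its prior bias and the weights are its sensory precisions $\gamma_{ij}$. We call this a *logistic agent*. The general form also covers agents with any finite number of hidden states, provided their log-likelihood ratios are affine in the observed spins and their action log-odds are smooth in their posterior.

### 2.3 Completing the network

Fix $\kappa<1$ and $\Lambda\ge1$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, and assume the following.

- **(A1) Smooth responses.** $|\nabla\psi_i|\le1$ and $\|\nabla^2\psi_i\|\le\Lambda$.
- **(A2) Gain below one.** $\|G\|\le\kappa$ on square-summable trajectories, $\|G_V\|\le\Lambda$, and delays are at most $\Lambda$.
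- **(A3) Weakly dependent data.** With $w=v-\mathbb Ev$, we have $\mathbb E(a\cdot w)^4\le\Lambda|a|^4$ for all $a$.

By contraction, the equations $m_i=\tanh\theta_i$, $\theta_i=\psi_i(\bar h_i)$, $\bar h=Gm+G_V\mathbb Ev$ have a unique time-independent solution.

- **(A4) No frozen agents.** $|\theta_i|\le\Lambda$.

The bound on $G$ holds if the matrix with entries $\sum_\ell|g^\ell_{ij}|$ has norm at most $\kappa$. For synchronous updates only the norm of the signed matrix $g^1$ matters. Independent data bits satisfy (A3) with a universal constant.

Our errors are measured by

$$r_i^2=\sum_{\ell,j}\big(|g^\ell_{ij}|^2+|g^\ell_{ji}|^2\big)+\sum_{j\in V}|g_{ij}|^2,\qquad \varepsilon=\sum_{i=1}^N r_i^4 .$$

If each agent reads and is read by at most $d$ others, with weights $O(1/d)$, then $\varepsilon=O(N/d^2)$.

All update probabilities are positive, so for each $v$ the process has a unique stationary law $\pi$. Expectations average over $v$ and this law. The positive constants $C,c,r_0$ depend only on $\kappa$ and $\Lambda$.

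## 3 Equivalence to inference in Boltzmann machines

We obtain the collective generative model from a linear Gaussian *surrogate*. Put $x=\sigma-m$ and $D=\operatorname{diag}(1-m_i^2)$. Form $\Gamma$ and $\Gamma_V$ from $G$ and $G_V$ by replacing each weight $g$ of agent $i$ with $\nabla\psi_i(\bar h_i)\cdot g$. The surrogate is the stationary solution of

$$y=D\Gamma y+D\Gamma_Vw+\text{noise},\tag{1}$$

where the noise terms are independent centred Gaussians, of variance $D_i$ for agent $i$.

Choose a target set $T$ of spins in round $0$. Choose also a disjoint set $O$ of observed spins in rounds $t\le0$, which may be empty or infinite. The evidence is $\mathcal E=(v,\sigma_O)$.

Given $(w,y_O)$, the vector $y_T$ is Gaussian. Let $K$ be its precision matrix. Its mean is a linear function of $(w,y_O)$, and we let $\hat y$ be this function evaluated at the actual evidence $(w,x_O)$. Define

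$$\mu(\sigma_T\mid\mathcal E)\propto\exp\Big((\theta_T+K\hat y)\cdot x_T+\tfrac12x_T^\top Jx_T\Big),\qquad J_{ij}=-K_{ij}\ (i\ne j),\quad J_{ii}=0.\tag{2}$$

The couplings are symmetric and independent of the evidence, and the biases are affine in it. Thus (2) is the posterior of a single Boltzmann machine whose visible layer is $\mathcal E$.

**Theorem 1.** *Under (A1)–(A4),*

$$\sum_{i\in T}\mathbb E\,\mathrm{KL}\big(\pi(\sigma_i\mid\sigma_{T\setminus i},\mathcal E)\,\big\|\,\mu(\sigma_i\mid\sigma_{T\setminus i},\mathcal E)\big)\le C\varepsilon,\tag{3}$$

$$\mathbb E\,\big|\mathbb E[x_T\mid\mathcal E]-\hat y\big|^2\le C\varepsilon .\tag{4}$$

*If also $\max_ir_i\le r_0$, and either $m=0$ or $\kappa<1/2$, then*

$$\mathbb E\,\mathrm{KL}\big(\pi(\sigma_T\mid\mathcal E)\,\big\|\,\mu(\sigma_T\mid\mathcal E)\big)\le C\varepsilon .\tag{5}$$

*The conclusions persist if the noise variances in (1) are replaced by any $D_i'\in[D_i/2,2D_i]$ with $|D_i'-D_i|\le\Lambda r_i^2$.*

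Appendices A and B give the proof. The bound (5) concerns the joint law of all target spins, so the total variation error vanishes when $d\gg\sqrt N$.

For two examples, let $T$ contain all free agents and let $O$ be empty. For sequential logistic agents with symmetric precisions, (1) is a Gaussian Gibbs sampler with $K=D^{-1}-\gamma$. Then (2) is exactly the machine of [2]. For synchronous agents with arbitrary asymmetric weights, $K$ is determined by the Lyapunov equation

$$K^{-1}=D\Gamma^1K^{-1}(\Gamma^1)^\top D+D,$$

where $\Gamma^1$ is the lag-one block of $\Gamma$.

Neither the rate nor the gain threshold for $m=0$ can be improved. Let $\delta(\pi)$ be the smallest divergence $\mathrm{KL}(\pi\|\mu)$ from the law of one round to any pairwise Boltzmann machine on the same spins.

**Proposition 2.** *(a) For all large $d$ and all multiples $N$ of $2d$, there is a collective satisfying (A1)–(A4), with $\kappa=1/2$, $\Lambda=1$, $m=0$ and $\varepsilon=N/(16d^2)$, for which $\delta(\pi)\ge c\varepsilon$.*

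*(b) For every $\kappa>1$, unbiased synchronous logistic agents with all precisions $\kappa/N$ have $\varepsilon\to0$ but $\liminf_N\delta(\pi)>0$.*

This is proved in Appendix D.

## 4 Equivalence to a higher-level active inference agent

### 4.1 The exact agent

Consider a world with hidden states $z(t)$, observations $o(t)$ and actions $u(t)$, all in $\{\pm1\}^n$. The coordinates of $z(t)$ and of $o(t)$ are drawn independently, with respective means

$$\tanh\big(Az(t-1)+Bu(t-1)\big)\quad\text{and}\quad\tanh\big(Sz(t)\big).\tag{6}$$

The exact agent knows (6). From the history $\mathcal H_t=(o(t'),u(t'-1))_{t'\le t}$ it computes the Bayesian posterior over $z(t)$. Write $\bar z(t)$ for the posterior mean.

Its predictive model is a vector version of the one in [2, Appendix B], with finite precisions. Each pair $(i,j)$ has an optimality variable $\mathcal O_{ij}=\pm1$, with likelihood proportional to $e^{\alpha\mathcal O_{ij}u_iz_j}$ and preference proportional to $e^{\omega_{ij}\mathcal O_{ij}}$. Changing $u$ only relabels these outcomes, so their information gain does not depend on $u$. With $\Phi_{ij}=\omega_{ij}\tanh\alpha$, the expected free energy is $-u\cdot\Phi\bar z(t)$ plus a constant. The policy is therefore

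$$Q^*(u\mid\mathcal H_t)\propto\exp\big(u\cdot\Phi\bar z(t)\big).\tag{7}$$

We assume that each of $A,B,S,\Phi$ has norm at most $1/10$ after its entries are replaced by their absolute values. The matrices are otherwise arbitrary. Let $r$ be the largest Euclidean norm of any of their rows or columns.

### 4.2 The collective

The collective consists of $n$ belief agents $s(t)$ and $n$ action agents $u(t)$. Let $P$ be the positive definite solution of the Kalman equation [15]

$$P^{-1}=(I+APA^\top)^{-1}+S^\top S,$$

and set

$$\begin{aligned}F&=I-PS^\top S,&\Sigma_u&=I-\Phi P\Phi^\top,\\ M&=FAP\Phi^\top\Sigma_u^{-1},&\Sigma_s&=P-FAPA^\top F^\top-M\Sigma_uM^\top.\end{aligned}$$

Appendix C shows that $\Sigma_s$ and $\Sigma_u$ are positive definite. Let $L_s$ and $L_u$ be the corresponding strictly lower triangular matrices for which $(I-L)\Sigma(I-L)^\top$ is diagonal. Define

$$b(t)=F\big(As(t-1)+Bu(t-1)\big)+PS^\top o(t)-M\big(u(t-1)-\Phi s(t-1)\big).\tag{8}$$

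In each round, after $z$ and $o$ are drawn, the belief agents and then the action agents update one at a time. Their means are the coordinates of

$$\tanh\big(L_ss(t)+(I-L_s)b(t)\big)\quad\text{and}\quad\tanh\big(L_uu(t)+(I-L_u)\Phi s(t)\big),\tag{9}$$

respectively. Every member is an unbiased logistic agent that reads spins from the current and previous rounds. None reads $z$, and the world reads only $u$. The pair $(o,u)$ thus plays the role of the group's Markov blanket.

The last term of (8) is an efference copy. An action reveals part of the sampling noise in $s$, and this term removes the revealed part before the sample is used again.

### 4.3 Completing the loop

**Theorem 3.** *Run the world (6) and the collective (9) in their stationary closed loop. For a universal constant $C$:*

*(a) The belief agents sample the filtering posterior:*

$$\mathbb E\,\big\|\pi(s(t)\in\cdot\mid\mathcal H_t)-\pi(z(t)\in\cdot\mid\mathcal H_t)\big\|_{\rm TV}^2\le Cnr^4 .$$

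*(b) The action agents follow the expected free energy policy:*

$$\mathbb E\,\mathrm{KL}\big(\pi(u(t)\in\cdot\mid\mathcal H_t)\,\big\|\,Q^*(\cdot\mid\mathcal H_t)\big)\le Cnr^4 .$$

*(c) Given $\mathcal H_t$, the law of the next $\tau$ actions and observations under the collective has expected divergence at most $C\tau nr^4$ from their law under the exact agent.*

*Proof.* First, $\pi(z(t)\in\cdot\mid\mathcal H_t)$ is the exact agent's posterior. In the probability of a trajectory, the factors for $s$ and $u$ do not contain $z$. Conditioning also on everything up to a remote round therefore gives the Bayes filter of (6) started at that round. This filter forgets its initial state uniformly, because the transition probabilities are positive.

Now regard $(z,o,s,u)$ as one network of $4n$ logistic agents. Appendix C verifies (A1)–(A4) with $\kappa=0.6$, $m=0$ and $r_i\le Cr$. It also shows that the entries of the diagonal matrices $(I-L)\Sigma(I-L)^\top$ are admissible variances $D_i'$ in Theorem 1.

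We next compute three conditional laws in the surrogate, using the same letters for its variables. The world becomes linear with unit noise, and

$$s(t)=b(t)+\eta(t),\qquad u(t)=\Phi s(t)+\nu(t),$$

where $\eta$ and $\nu$ are independent white noises with covariances $\Sigma_s$ and $\Sigma_u$. The Kalman filter gives $z(t)\mid\mathcal H_t\sim\mathcal N(\hat z(t),P)$, with

$$\hat z(t)=F\big(A\hat z(t-1)+Bu(t-1)\big)+PS^\top o(t).$$

The difference $e=s-\hat z$ satisfies

$$e(t+1)=FAe(t)-M\nu(t)+\eta(t+1).\tag{10}$$

Since $\|FA\|<1$, the definition of $\Sigma_s$ gives $\operatorname{Cov}e=P$. The action residual $\iota=u-\Phi\hat z=\Phi e+\nu$ then has covariance $I$. The definition of $M$ gives

$$\operatorname{Cov}\big(e(t+1),\iota(t)\big)=FAP\Phi^\top-M\Sigma_u=0 .$$

By iterating (10), we see that $(e(t),\nu(t))$ is independent of all earlier residuals and of the world's noise. These determine $\mathcal H_t$, because substituting $u=\Phi\hat z+\iota$ gives a stable linear recursion for $(z,o,\hat z)$. Hence

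$$s(t)\mid\mathcal H_t\sim\mathcal N(\hat z(t),P),\qquad u(t)\mid\mathcal H_t\sim\mathcal N(\Phi\hat z(t),I).$$

Return to the binary network and apply Theorem 1 with evidence $\mathcal H_t$. The targets $z(t)$ and $s(t)$ have the same machine (2). Bound (5), Pinsker's inequality and the triangle inequality give (a). If $r$ is too large for (5), then (a) holds trivially after enlarging $C$.

For the target $u(t)$, the machine is the product measure with fields $\Phi\hat z(t)$. Bound (4), applied to $z(t)$, gives $\mathbb E|\bar z-\hat z|^2\le Cnr^4$. Write $\mathrm{kl}(p\|q)$ for the divergence between spins with means $p$ and $q$. For $q=\tanh a$ and $q'=\tanh a'$,

$$\mathrm{kl}(p\|q')=\mathrm{kl}(p\|q)+(p-q)(a-a')+\mathrm{kl}(q\|q')\le2\,\mathrm{kl}(p\|q)+(a-a')^2 .$$

So (3) also holds with the fields $\Phi\bar z(t)$. The divergence from a product measure is at most the sum of the single-site conditional divergences, which proves (b).

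Given the history and the action, the next observation has the same law under both agents. The chain rule and stationarity then give (c). ∎

For matrices with at most $d$ entries of size $O(1/d)$ in each row and column, the error per round is $O(n/d^2)$. This is small compared with the behaviour being reproduced. If all four matrices are $1/10$ times the averaging matrix on blocks of size $d$, the surrogate policy field $\Phi\hat z$ has mean square of order $n/d$. For $d=n$, no test on $o(n)$ rounds of behaviour can asymptotically distinguish the collective from the exact agent.

## 5 Discussion

Within the regime of Theorem 1, the three changes considered in [2] alter which Boltzmann machine the collective samples, but they leave it close to one. Equation (2) states how that machine depends on the individual models and the schedule. Its couplings need not follow the observation network. For example, synchronous agents that watch the same sources become coupled without seeing one another.

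Our results are approximate and concern fixed update schedules. They exclude ordered phases, where the exact identity of [2] still holds for symmetric sequential agents. Proposition 2 shows that some error and some restriction on the gain are unavoidable in the general setting.

Theorem 3 is an existence result. Its precisions are designed rather than learned, and its planning horizon is one step, as in [2]. We have not optimized the constant $1/10$, and we do not claim that the rate in Theorem 3 is optimal. The theorem does not imply that every collective is an active inference agent.

## 6 Conclusion

Diffusely coupled collectives with sufficiently low gain perform Boltzmann machine inference without symmetry, sequential updating or a special individual model. With suitable asymmetric precisions, logistic agents also form a group that tracks a changing world and selects actions by expected free energy. Active inference then holds at both levels, with an explicit relation between their generative models and an error that vanishes for large, densely connected groups.

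## Appendix A: Conditional laws of the collective

An *event* is a pair $a=(i,t)$. The innovations $\xi_a=\sigma_a-f_a$, listed in update order, are martingale differences bounded by $2$. We write $X\simeq Y$ if $\mathbb E|X(t)-Y(t)|^2\le C\varepsilon$ in every round considered.

Put $\rho(u)=\min(|u|^2,|u|^4)$. This satisfies $\rho(u+u')\le16|u|^4+4|u'|^2$. For a function with bounded first and second derivatives, the squared error of linearization at displacement $u$ is at most $C\rho(u)$.

### A.1 Fluctuations

Call $X=M_Vw+\sum_{t'}M_{t'}x(t')$ a *thin form* at round $t$ if:

- $\|M_{t'}\|\le Ce^{-c|t-t'|}$;
- the rows of $M_{t'}$ belonging to agent $i$ have Frobenius norm at most $Cr_ie^{-c|t-t'|}$;
- $M_V$ obeys both bounds without the exponential factor.

For example, $h(t)-\bar h$ is thin. Let $\bar\Gamma$ be the sum of the lag blocks of $\Gamma$, and put $R=(I-D\bar\Gamma)^{-1}D\Gamma_V$. Then $Rw$ is thin, because $R=D\Gamma_V+D\bar\Gamma R$.

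**Lemma A.** *Every thin form satisfies $\sum_i\mathbb E\rho(X_i)\le C\varepsilon$.*

*Proof.* Write $x=x'+x''$, where $x'=Rw+(I-D\Gamma)^{-1}\xi$ and $Rw$ is constant in time. The inverse has norm at most $1/(1-\kappa)$. Burkholder's inequality and (A3) therefore give $\mathbb E(a\cdot x'(t))^4\le C|a|^4$. Let $X'$ be the form $X$ evaluated at $(w,x')$. By Minkowski's inequality,

$$\mathbb E|X_i'|^4\le Cr_i^4.\tag{A.1}$$

Regard $f$ as a function of the centred trajectory. Since $x'=D\Gamma x'+D\Gamma_Vw+\xi$,

$$x''=\big[f(x)-f(x')\big]+\big[f(x')-m-D\Gamma x'-D\Gamma_Vw\big].$$

The second bracket is a Taylor remainder, and is $\simeq0$ by (A.1). The first is bounded in each coordinate by $|(Gx'')_a|$. The sequence $x''$ is stationary and square integrable. Applying (A2) on a long window and dividing by its length gives $\mathbb E|(Gx'')(t)|^2\le\kappa^2\mathbb E|x''(t)|^2$. Thus $x''\simeq0$, and so $\mathbb E|X-X'|^2\le C\varepsilon$. Combine this with (A.1) and the inequality for $\rho(u+u')$. ∎

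Put $\tilde x=x-Rw$. Lemma A and Taylor expansion give

$$\psi(h)\simeq\theta+D^{-1}Rw+\Gamma\tilde x,\qquad \xi\simeq(I-D\Gamma)\tilde x.\tag{A.2}$$

### A.2 One spin given the rest of the trajectory

From now on all operators are restricted to rounds $t\le0$. Let $\tanh\Theta_a$ be the mean of $\sigma_a$ given $v$ and all other spins in these rounds. Write $\partial_a$ for half the difference between the values at $\sigma_a=1$ and $\sigma_a=-1$. The product formula for trajectory probabilities gives

$$\Theta_a=\psi_a(h_a)+\sum_{b\ne a}\partial_a\big[\sigma_b\psi_b(h_b)-\log\cosh\psi_b(h_b)\big].$$

As a function of $h_b$, the bracket has gradient $\xi_b\nabla\psi_b(h_b)$ and bounded Hessian. For $a=(i,t)$ we obtain

$$\Theta_a=\psi_a(h_a)+(\Gamma^\top\xi)_a+\sum_b\xi_b\big(\nabla\psi_b(h_b)-\nabla\psi_b(\bar h_b)\big)\cdot G_{ba}+O(r_i^2).$$

The terms of the last sum are orthogonal martingale differences. Its mean square, summed over the events $a$ of one round, is at most

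$$C\sum_jr_j^2\,\mathbb E\min(|h_j-\bar h_j|^2,1)\le C\sum_j\big(r_j^4+\mathbb E\rho(h_j-\bar h_j)\big)\le C\varepsilon .$$

Define

$$\mathbf J=\Gamma+\Gamma^\top-\Gamma^\top D\Gamma,\qquad \mathbf K=D^{-1}-\mathbf J=(I-D\Gamma)^\top D^{-1}(I-D\Gamma).$$

By (A.2), $\Theta\simeq\theta+D^{-1}Rw+\mathbf J\tilde x$. The rows of $\mathbf J$ have norm $O(r_i)$ and bounded range in time, so $D^{-1}Rw+\mathbf J\tilde x$ is thin. Linearizing $\tanh$ by Lemma A yields

$$\chi:=D^{-1}(\sigma-\tanh\Theta)\simeq\mathbf K\tilde x.\tag{A.3}$$

Each $\chi_a$ has mean zero given $v$ and all other spins in rounds $t\le0$.

### A.3 Removing the unobserved spins

The operator $\mathbf K$ is the precision operator of the surrogate given $w$. It has bounded range in time, and its spectrum lies in $[(1-\kappa)^2,C]$.

Let $H$ contain the events outside $T\cup O$. The series $\mathbf K_{HH}^{-1}=C^{-1}\sum_{k\ge0}(I-\mathbf K_{HH}/C)^k$ shows that the time blocks of this inverse decay exponentially. The following operator is therefore defined on bounded sequences and preserves $\simeq$:

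$$\Pi X=X_T+\mathbf J_{TH}\mathbf K_{HH}^{-1}X_H .$$

We claim that

$$\Pi\mathbf K\tilde x=K(x_T-\hat y),\qquad K=D_T^{-1}-\mathbf J_{TT}-\mathbf J_{TH}\mathbf K_{HH}^{-1}\mathbf J_{HT}.\tag{A.4}$$

Indeed, the $H$ columns of $\Pi\mathbf K$ vanish, and its $T$ columns form the displayed Schur complement. For the centred surrogate $\tilde y=y-Rw$ we have $\operatorname{Cov}(\mathbf K\tilde y,\tilde y)=I$. So $\Pi\mathbf K\tilde y$ is independent of $\tilde y_O$ and has cross-covariance $I$ with $\tilde y_T$. This identifies the conditional mean and precision. The coefficients of the mean are unique, since the surrogate covariance is bounded below.

Equations (A.3) and (A.4) give

$$K(x_T-\hat y)\simeq\Pi\chi.\tag{A.5}$$

Coordinate $i$ on the right involves only $\chi_i$ and $\chi_H$. It therefore has mean zero given $(\sigma_{T\setminus i},\mathcal E)$. Conditioning (A.5) on $\mathcal E$ and using $\|K^{-1}\|\le C$ proves (4).

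Let $p_i=\mathbb E[\sigma_i\mid\sigma_{T\setminus i},\mathcal E]$. The corresponding mean under $\mu$ is $q_i=\tanh(\theta_i+U_i)$, where $U=Jx_T+K\hat y$. Coordinate $i$ on the left of (A.5) equals $K_{ii}x_i-U_i$. Since $\Gamma_{aa}=0$, (A.4) gives $K_{ii}=D_i^{-1}+O(\min(r_i^2,1))$. Conditioning coordinate $i$ on $(\sigma_{T\setminus i},\mathcal E)$ therefore yields

$$p\simeq m_T+D_TU .$$

Also by (A.4), up to diagonal terms $O(\min(r_i^2,1))\,x_i$, the form $U$ equals

$$(D^{-1}Rw+\mathbf J\tilde x)_T-\mathbf J_{TH}\mathbf K_{HH}^{-1}(\mathbf K\tilde x)_H .$$

Hence $U$ is thin, and Lemma A gives $q\simeq m_T+D_TU\simeq p$.

If $|U_i|\le1$, then $\mathrm{kl}(p_i\|q_i)\le(p_i-q_i)^2/(1-q_i^2)\le C(p_i-q_i)^2$. Otherwise $\mathrm{kl}(p_i\|q_i)\le\log2+2|\theta_i+U_i|\le C\rho(U_i)$. Summing over $i$ proves (3).

Finally, changing the noise variances to $D'$ adds $(I-D\Gamma)^\top\Delta(I-D\Gamma)$ to $\mathbf K$, where $\Delta$ is diagonal and $|\Delta_i|\le C\min(r_i^2,1)$. Since $\Delta\xi\simeq0$, (A.2) shows that (A.3) still holds. The added operator has rows of norm $O(r_i)$ and diagonal entries $O(r_i^2)$, and the spectrum stays in $[c,C]$. The argument then applies unchanged with the new $\mathbf K$ and $\mathbf J=D^{-1}-\mathbf K$.

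## Appendix B: From single spins to the joint law

The next lemma combines the Bochner method [16], a two-spin estimate of the kind used by Wang [17], and the localization argument of Chen and Eldan [18]. We include a proof of the form we need. Its symbols are local to the lemma.

**Lemma B.** *Let $\mu$ be a Boltzmann machine with arbitrary biases and zero-diagonal couplings $J$. Suppose $\lambda_{\max}(J)\le1-\delta$ and every row of $J$ has norm at most $r$, with $r$ sufficiently small in terms of $\delta>0$. Then every law $\pi$ satisfies*

$$\mathrm{KL}(\pi\|\mu)\le e^{4\|J\|/\delta}\sum_i\mathbb E_\pi\mathrm{KL}\big(\pi(\sigma_i\mid\sigma_{-i})\,\|\,\mu(\sigma_i\mid\sigma_{-i})\big).$$

*Proof.* Put $q_i=\mathbb E_\mu[\sigma_i\mid\sigma_{-i}]$ and $v_i=1-q_i^2$. The Glauber generator is $\mathcal L\varphi=-\sum_i(\sigma_i-q_i)\partial_i\varphi$. Its Dirichlet form is $\mathcal D=\sum_i\mathbb E_\mu v_i(\partial_i\varphi)^2$, and the diagonal terms of $\mathbb E_\mu(\mathcal L\varphi)^2$ sum to $\mathcal D$.

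For $i\ne j$, condition on the other spins. Let $a,b$ be the resulting biases of $i,j$, and put $\gamma=J_{ij}$ and $v_0=\operatorname{sech}^2a\,\operatorname{sech}^2b$. Uniformly in $a$ and $b$,

$$\mu(\sigma_i,\sigma_j)(\sigma_i-q_i)(\sigma_j-q_j)=\frac{v_0\sigma_i\sigma_j}{4}\Big[1-\gamma(\sigma_i+\tanh a)(\sigma_j+\tanh b)+O(\gamma^2)\Big].$$

Write $\partial_i\varphi=X+Z\sigma_j$ and $\partial_j\varphi=Y+Z\sigma_i$. The conditional $(i,j)$ term of $\mathbb E_\mu(\mathcal L\varphi)^2$ equals $v_0(Z^2-\gamma XY+\mathcal R)$, where

$$|\mathcal R|\le C|\gamma||Z|(|X|+|Y|+|Z|)+C\gamma^2(X^2+Y^2).$$

Likewise, $\gamma v_iv_j\partial_i\varphi\,\partial_j\varphi=v_0(\gamma XY+\mathcal R')$, with the same bound on $\mathcal R'$. For small $\gamma$, Young's inequality absorbs the terms containing $Z$ into $Z^2$. The $(i,j)$ term is thus at least

$$-\mathbb E_\mu\Big[J_{ij}v_iv_j\partial_i\varphi\,\partial_j\varphi+CJ_{ij}^2\big(v_i(\partial_i\varphi)^2+v_j(\partial_j\varphi)^2\big)\Big].$$

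Summing gives $\mathbb E_\mu(\mathcal L\varphi)^2\ge(\delta-Cr^2)\mathcal D$. So the spectral gap is at least $\delta/2$, and $\operatorname{Cov}_\mu\sigma\preceq(2/\delta)I$. This holds for all biases and all couplings $tJ$ with $0\le t\le1$.

Now put $W=J+\|J\|I$ and observe $Y_t=tW^{1/2}\sigma+B_t$, where $B_t$ is a Brownian motion. Let $\pi_t$ and $\mu_t$ be the posteriors under the two priors, and let $k(t)=\mathbb E_\pi\mathrm{KL}(\pi_t\|\mu_t)$. The machine $\mu_t$ has couplings $(1-t)J$. The chain rule and Girsanov's formula give

$$-k'(t)=\tfrac12\,\mathbb E_\pi\big|W^{1/2}(\mathbb E_{\pi_t}\sigma-\mathbb E_{\mu_t}\sigma)\big|^2 .$$

The covariance bound for all biases makes $\mu_t$ sub-Gaussian with variance parameter $2/\delta$. The entropy inequality then gives $|\mathbb E_{\pi_t}\sigma-\mathbb E_{\mu_t}\sigma|^2\le(4/\delta)\mathrm{KL}(\pi_t\|\mu_t)$. Hence $k(0)\le e^{4\|J\|/\delta}k(1)$.

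Since $\mu_1$ is a product measure, $k(1)$ is at most the sum of the expected single-site conditional divergences given $Y_1$. By the chain rule, each is at most its value without conditioning on $Y_1$. ∎

To deduce (5), note that $K$ is obtained by minimizing the quadratic form of $\mathbf K$ over the $H$ coordinates, with the $O$ coordinates set to zero.

- If $m=0$, then $D=I$ and $K\succeq(1-\kappa)^2I$.
- If $\kappa<1/2$, then $\mathbf K\succeq D^{-1}-2\kappa I\succ0$, so $K\succeq D_T^{-1}-2\kappa I$.

In both cases $D_T^{-1}-K\preceq(1-c)I$. Removing the diagonal, or using the variances $D'$, changes this bound by $O(\max_ir_i^2)$. By (A.4), $\|J\|\le C$ and its rows have norm $O(r_i)$. Lemma B and (3) give (5), which completes the proof of Theorem 1.

## Appendix C: Precisions of the collective agent

We may assume $r>0$. For a matrix $X$, let $X^{\rm abs}$ be its entrywise absolute value and $\operatorname{rc}(X)$ its largest row or column norm. Define

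$$\|X\|_*=\max\Big(\|X^{\rm abs}\|,\frac{\operatorname{rc}(X)}{10r}\Big),\qquad \|X\|_{**}=\max\Big(\|X\|_*,\frac{\max_i|X_{ii}|}{(10r)^2}\Big).$$

Both norms are invariant under transposition and do not increase when entries shrink in modulus. They satisfy $\|XY\|_{**}\le\|X\|_*\|Y\|_*$. Each of $A,B,S,\Phi$ has $*$-norm at most $0.1$. The Neumann series gives $\|(I+X)^{-1}-I\|_{**}\le\|X\|_{**}/(1-\|X\|_{**})$ when $\|X\|_{**}<1$.

These bounds show that the map $P\mapsto((I+APA^\top)^{-1}+S^\top S)^{-1}$ preserves the set of symmetric matrices with $\|P-I\|_{**}\le0.03$. Its fixed point therefore lies in that set. Substitution gives

$$\|FA\|_*,\|FB\|_*\le0.102,\qquad \|\Sigma_u-I\|_{**},\|M\|_*\le0.011,\qquad\|\Sigma_s-I\|_{**}\le0.05 .$$

In particular, both $\Sigma_s$ and $\Sigma_u$ are positive definite.

For either of them, $Y=\Sigma^{-1}-I$ satisfies $\|Y\|_{**}\le0.053$. Map $W$ to the lower triangular part of $Y-W^\top W$, with its diagonal halved. This is a contraction of the ball $\|W\|_{**}\le0.06$, and its fixed point satisfies $\Sigma^{-1}=(I+W)^\top(I+W)$. Writing $I+W=(I+\operatorname{diag}W)(I-L)$, we find

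$$\|L\|_*\le0.07,\qquad(I-L)\Sigma(I-L)^\top=(I+\operatorname{diag}W)^{-2}.$$

The entries of this diagonal matrix lie in $[1/2,2]$ and equal $1+O(r^2)$, as Theorem 1 requires.

The network (6), (9) has eight nonzero blocks of weights between its four populations. In each block, the $*$-norms summed over lags are at most $0.2$. Hence $\|G\|\le0.2\sqrt8<0.6$ and $r_i\le Cr$. There are no biases or clamped agents, so $m=0$ and the remaining assumptions hold.

## Appendix D: Limits of the equivalence

The machine attaining $\delta(\pi)$ is the unique one matching the first and second moments of $\pi$. It inherits the permutation and sign symmetries of $\pi$, and it factorizes over independent blocks.

### D.1 The rate

Take $d$ leaders that emit independent fair spins. Take also $d$ followers that read every leader in the previous round, with weight $1/(2d)$ and response $\psi(h)=\tanh(1+h)-\tanh1$. Then $\kappa=1/2$, $m=0$ and $r_i^2=1/(4d)$. Within a round, leaders and followers are independent, so it suffices to treat the followers.

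Let $s$ and $y$ be the sums of the previous leaders and the current followers, each divided by $\sqrt d$. Given $s$, the followers are independent with a common mean $f$, where

$$\sqrt d\,f=as+bs^2/\sqrt d+O(|s|^3/d),\qquad a=\psi'(0)/2\ne0,\quad b=\psi''(0)/8\ne0 .$$

Thus $y$ converges, with all moments, to $\mathcal N(0,1+a^2)$, and $\mathbb Ey=b/\sqrt d+O(1/d)$. Put $X=y^3-3(1+a^2)y$. From

$$\mathbb E[y^3\mid s]=d^{-3/2}\big[d(d-1)(d-2)f^3+(3d^2-2d)f\big]$$

we obtain

$$\mathbb EX=6a^2b/\sqrt d+O(1/d).\tag{D.1}$$

The best machine is proportional to $e^{\beta y+\beta'y^2}$. Let $\delta_d$ be its divergence. Condition both laws on the unordered pair $\{\sigma,-\sigma\}$. For every odd function $Z$, the chain rule, Pinsker's inequality and Cauchy–Schwarz give

$$\big|\mathbb EZ-\mathbb E[Z\tanh\beta y]\big|\le(2\delta_d\,\mathbb EZ^2)^{1/2}.$$

Suppose $\delta_d=o(1/d)$ along a subsequence. Taking $Z=y$ gives $\beta=O(d^{-1/2})$. Taking $Z=X$ then gives

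$$\mathbb EX=\beta\,\mathbb E[Xy]+o(d^{-1/2})=o(d^{-1/2}),$$

because $\mathbb E[Xy]\to0$. This contradicts (D.1), so $\delta_d\ge c/d$ for large $d$. Taking $N/(2d)$ independent copies proves Proposition 2(a).

### D.2 The gain

Let $\bar\sigma$ be the average spin. The synchronous stationary law [2, Appendix C] is

$$\pi(\sigma)\propto\prod_i\cosh\big(\kappa(\bar\sigma-\sigma_i/N)\big)=\exp\big(N\log\cosh\kappa\bar\sigma-\kappa\bar\sigma\tanh\kappa\bar\sigma+O(1/N)\big).$$

Let $m_*>0$ solve $m_*=\tanh\kappa m_*$, and put $D_*=1-m_*^2$, so that $\kappa D_*<1$. Stirling's formula and Laplace's method show that $\sqrt N(|\bar\sigma|-m_*)$ is asymptotically Gaussian with variance $D_*/(1-\kappa^2D_*^2)$.

The best machine is the Curie–Weiss law proportional to $e^{NJ_N\bar\sigma^2/2}$. Matching $\mathbb E\bar\sigma^2$ forces $J_N\to\kappa$. Under this law, $\sqrt N|\bar\sigma|$ is asymptotically Gaussian after centring, with variance $D_*/(1-\kappa D_*)$.

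The two variances differ. Whatever the centring, the total variation distance therefore stays bounded away from zero, and so does $\delta(\pi)$. Since $\varepsilon=O(1/N)$, this proves Proposition 2(b).
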